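\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\om}{\varOmega}
\newcommand{\oh}{\varOmega_h}
\newcommand{\HH}{\mathcal H}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The discontinuous enrichment method]{Stability and convergence of the
discontinuous enrichment method of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discontinuous enrichment method for the Helmholtz equation couples $p$
plane waves in each element by $m$ Lagrange multipliers on each edge. Its
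convergence has been known only for the lowest order element. We analyze the
method in two dimensions for every $m$. On rectangular meshes with the
customary ratio $p=4m$, the inf-sup condition is decided by the sum of the
propagation angles: it holds uniformly in the mesh size unless this sum equals
$(m+1)\pi$ modulo $2\pi$. The usual equispaced sets of $8$, $16$ and $32$ waves
are exceptional. Their inf-sup constant has exact order $h$ on uniform meshes,
but the computed field still converges at the optimal rate. A rotation of the
directions, or one more wave, restores uniform stability. Optimal error
estimates are also obtained with $4m$ waves on generic quadrilaterals, and with
an explicit larger number of waves on all shape regular meshes of convex
polygons. The main tool is a unisolvence theorem for the edge moments of
harmonic polynomials on a rectangle.
\end{abstract}

\maketitle

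\section{Introduction}

When the solution of a Helmholtz problem is approximated by plane waves on each
element of a mesh, continuity across interfaces must in general be imposed
weakly. The discontinuous enrichment method (DEM) of Farhat, Harari and Franca
\cite{FHF01} does this with Lagrange multipliers. In the version without a
polynomial component \cite{FHH03,FTW04}, each element carries $p$ plane waves
and each interior edge carries $m$ exponential multipliers. The quadrilateral
elements in common use have $p=4m$. Their accuracy is well documented
experimentally \cite{FTW04,GH08}; see \cite{HMP16} for their place among other
Trefftz methods.

The theory has not kept pace. Amara, Djellouli and Farhat \cite{ADF09} proved
error estimates for the simplest element, $p=4$ and $m=1$, when $k(kh)^{2/3}$ is
small. Here $k$ is the wavenumber and $h$ the mesh size. To our knowledge,
neither the discrete inf-sup condition nor convergence has been established for
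the DEM with $m\ge2$. Related methods avoid the difficulty by changing the
formulation \cite{GACD12}, or by adding implicitly defined functions and a
stabilization \cite{MPP19}. In this paper we analyze the unmodified method, for
all $m$.

The method is described in Section~\ref{sec:method}, where the multipliers are
normed by their action on a broken Sobolev space. Section~\ref{sec:small} shows
that on small elements the plane waves and the multipliers are perturbations of
harmonic polynomials and of edge polynomials. Stability then depends on whether
harmonic polynomials can attain prescribed edge moments. This is the subject of
Section~\ref{sec:moments}. Its main result, Theorem~\ref{thm:rect}, answers the
question on rectangles for every degree and every aspect ratio. Separation of
variables turns the edge moments into moments of two measures on opposite half
lines, and a count of sign changes finishes the proof.

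Section~\ref{sec:error} reduces the error analysis to two assumptions, which
are verified in the remaining sections. Suppose that the mesh consists of
rectangles with sides parallel to the axes, and that $p=4m$. Call the
propagation angles $\theta_j$ \emph{critical} if
\begin{equation}\label{eq:critical}
  \Theta:=\theta_1+\dots+\theta_{4m}\equiv(m+1)\pi \pmod{2\pi}.
\end{equation}
For all other angles the method is uniformly stable, and it converges with
order $m$ in the energy norm (Theorem~\ref{thm:stable}). The same theorem covers
generic quadrilaterals and, with more waves, arbitrary shape regular convex
polygons. For critical angles uniform stability fails
(Theorem~\ref{thm:critical}). The usual choice $\theta_j=2\pi j/p$ is critical
whenever $m$ is even. We prove that critical equispaced elements are
nevertheless uniquely solvable and optimally convergent in the field variable.

\section{A hybrid formulation with plane waves}\label{sec:method}

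Let $\om\subset\mathbb R^2$ be a bounded connected Lipschitz polygon and let
$k\ge1$. Let $\vartheta\ge0$ be constant on each side of $\om$ and positive on
at least one side. We consider
\begin{equation}\label{eq:bvp}
  -\Delta u-k^2u=0\quad\text{in }\om,\qquad
  \pa_nu-ik\vartheta u=g\quad\text{on }\pa\om ,
\end{equation}
with $g\in L^2(\pa\om)$. For integers $r\ge1$ and for $1/2<s<1$, put
\[
  \|u\|_{r+1,k}=\sum_{j=0}^{r+1}k^{r+1-j}|u|_{H^j},\qquad
  \|u\|_{1+s,k}=|u|_{H^{1+s}}+k^s|u|_{H^1}+k^{1+s}\|u\|_{L^2}.
\]
Norms are taken over $\om$ unless a set is indicated by a subscript, and
$\|\cdot\|$ is the $L^2$ norm.

\begin{assumption}\label{asm:reg}
There are $s\in(1/2,1]$ and $C_k>0$ such that $u\in H^{1+s}(\om)$ and, for every
$f\in L^2(\om)$, the solution of $-\Delta\psi-k^2\psi=f$,
$\pa_n\psi+ik\vartheta\psi=0$ satisfies $\|\psi\|_{1+s,k}\le C_k\|f\|$.
\end{assumption}

This holds for some $s$ and $C_k$ whenever $g$ is in $H^{1/2}$ on each side
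\cite{Grisvard}. If $\om$ is convex and $\vartheta=1$, the bound on $\psi$ holds
with $s=1$ and $C_k\le Ck$ \cite[Proposition~8.1.4]{Melenk}.

The mesh $\oh$ is an edge-to-edge partition of $\om$ into convex polygons $K$
with at most $n$ edges. Let $h_K$ be the diameter and $x_K$ the centroid of $K$,
and let $h=\max h_K$. We require, for a fixed $\sigma$, that $K$ contain a disc
of radius $h_K/\sigma$ and that its edges have length at least $h_K/\sigma$.
Each interior edge $e$ has a fixed unit normal $n_e$. The jump $[v]$ is the
trace from the element for which $n_e$ is outward, minus the other trace.

On the broken space $H^1(\oh)=\prod_KH^1(K)$ define
\begin{gather*}
  a(w,v)=\sum_K\int_K(\nabla w\cdot\nabla\bar v-k^2w\bar v)
          -ik\int_{\pa\om}\vartheta w\bar v,\qquad
  b(\mu,v)=\sum_e\int_e\mu\,[\bar v],\\
  \tn v^2=\sum_K\|\nabla v\|_K^2+k^2\|v\|^2+k\int_{\pa\om}\vartheta|v|^2 ,
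\end{gather*}
where $e$ runs over the interior edges. Then
\begin{equation}\label{eq:garding}
  |a(w,v)|\le\tn w\,\tn v,\qquad \tn v^2\le2|a(v,v)|+2k^2\|v\|^2 .
\end{equation}
For $\varphi\in H^{1+s}(\om)$ let $\lambda_\varphi$ be the function that equals
$n_e\cdot\nabla\varphi$ on each interior edge $e$. Integrating by parts on each
element, we find
\begin{equation}\label{eq:exact}
  a(u,v)-b(\lambda_u,v)=\int_{\pa\om}g\bar v\qquad\forall v\in H^1(\oh).
\end{equation}

Fix $p\ge3$ distinct directions $d_j=(\cos\theta_j,\sin\theta_j)$, and $m$
distinct real numbers $c_l$ forming a set that is symmetric about zero. With $t$
the arc length on $e$ measured from its midpoint, let
\[
  V(K)=\spn\{e^{ikd_j\cdot x}\}_{j=1}^p,\qquad
  M(e)=\spn\{e^{ikc_lt}\}_{l=1}^m .
\]
Let $V_h=\prod_KV(K)$, and let $M_h=\prod_eM(e)$ over the interior edges. The DEM
finds $u_h\in V_h$ and $\lambda_h\in M_h$ such that
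\begin{equation}\label{eq:dem}
  a(u_h,v)-b(\lambda_h,v)=\int_{\pa\om}g\bar v,\qquad b(\mu,u_h)=0
\end{equation}
for all $v\in V_h$ and $\mu\in M_h$. The method is often written without complex
conjugates. This makes no difference when the directions occur in opposite
pairs.

The norm for multipliers and the discrete inf-sup constant are
\[
  \|\mu\|_\Lambda=\sup_{v\in H^1(\oh)}\frac{|b(\mu,v)|}{\tn v},\qquad
  \beta_h=\inf_{\mu\in M_h}\sup_{v\in V_h}
          \frac{|b(\mu,v)|}{\|\mu\|_\Lambda\tn v}.
\]
Interface norms of this kind go back to Raviart and Thomas \cite{RT77}. See
\cite[Theorem~2.3]{CDG16} for their interpretation as minimum energy extension
norms. We also put
\begin{gather*}
  Z_h=\{v\in V_h:\ b(\mu,v)=0\ \ \forall\mu\in M_h\},\qquad
  \delta(\varphi)=\inf_{\mu\in M_h}\|\lambda_\varphi-\mu\|_\Lambda,\\
  N_K(w)^2=\|\nabla w\|_K^2+h_K^{-2}\|w\|_K^2,\qquad
  N(w)^2=\sum_KN_K(w)^2 .
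\end{gather*}

We write $A\lesssim B$, or $A=O(B)$, when the implied constant is independent of
$h$, $k$ and the functions involved. It may depend on $\om$, $\vartheta$, $s$,
$n$, $\sigma$, $m$, the $\theta_j$ and the $c_l$. Throughout, $kh$ is smaller
than a sufficiently small constant of this kind. The trace inequality then gives
\begin{equation}\label{eq:N}
  h_K^{-1/2}\|w\|_{\pa K}\lesssim N_K(w),\qquad \tn w\lesssim N(w).
\end{equation}

\section{Plane waves on small elements}\label{sec:small}

In this section we fix $K$, and write $\kappa=kh_K$ and $\hat x=(x-x_K)/h_K$.
The first two lemmas use familiar arguments
(cf.\ \cite{CD98,GHP09,MHP11}). We include proofs because we need the exact
limit space for an even number of waves.

\begin{lemma}\label{lem:approx}
Let $p\ge2q+1$ with $q\ge1$. In each of the following cases there is a
$v\in V(K)$ with the stated property.
\begin{enumerate}
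\item[(a)] If $\varphi\in H^1(K)$, then
  $N_K(\varphi-v)\lesssim\|\nabla\varphi\|_K+k\|\varphi\|_K$.
\item[(b)] If $\varphi\in H^{1+s}(K)$ for some $s\in(1/2,1]$, then
  \[
    N_K(\varphi-v)+\|\varphi-v\|_{L^\infty(K)}
    \lesssim h_K^s\|\varphi\|_{1+s,k,K}.
  \]
\item[(c)] If $\Delta u+k^2u=0$ and $u\in H^{r+1}(K)$ for an integer
  $1\le r\le q$, then $N_K(u-v)\lesssim h_K^r\|u\|_{r+1,k,K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of the operators $\pa_x\pm i\pa_y$ is $\Delta$. Hence the
derivatives of order at most $r$ of a Helmholtz solution at $x_K$ are determined
by the $2r+1$ values of $(\pa_x\pm i\pa_y)^l$, $0\le l\le r$, at that point. For
$e^{ikd_j\cdot(x-x_K)}$ these values are $(ike^{\pm i\theta_j})^l$. By inverting
a Vandermonde matrix, we can prescribe them for
$v=\sum_j\alpha_je^{ikd_j\cdot(x-x_K)}$, with
\begin{equation}\label{eq:coef}
  \sum_j|\alpha_j|\lesssim\sum_{l\le r}k^{-l}|D^lv(x_K)| .
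\end{equation}

Take $r=1$, and let $v$ have the same value and gradient at $x_K$ as an affine
function $\ell$. Taylor's formula gives
\begin{equation}\label{eq:affine}
  N_K(\ell-v)+\|\ell-v\|_{L^\infty(K)}
  \lesssim\kappa^2|\ell(x_K)|+\kappa h_K|\nabla\ell| .
\end{equation}
For (a), let $\ell$ be the mean of $\varphi$. For (b), let $\ell$ have the same
mean and the same mean gradient as $\varphi$. Both claims follow from
\eqref{eq:affine}, the Bramble--Hilbert lemma and, for (b), the Sobolev
embedding.

For (c), let $B$ be a disc about $x_K$, of radius comparable to $h_K$, whose
double lies in $K$. The mean of a solution $w$ over a circle of radius $\rho$ is
$J_0(k\rho)$ times its value at the center. Thus
$\|w\|_{L^\infty(B)}\lesssim h_K^{-1}\|w\|_K$, and the same holds for the
derivatives of $w$. Let $v$ match the derivatives of $u$ at $x_K$ through order
$r$. By \eqref{eq:coef}, $|v|_{H^{r+1}(K)}\lesssim\|u\|_{r+1,k,K}$. For $w=u-v$,
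Taylor's formula gives $\|w\|_B\lesssim h_K^{r+1}|w|_{H^{r+1}(K)}$. Finally,
$N_K(w)\lesssim h_K^r|w|_{H^{r+1}(K)}+h_K^{-1}\|w\|_B$ by the Bramble--Hilbert
lemma.
\end{proof}

We denote by $\chi_K$ the function $v$ of \eqref{eq:affine} for $\ell=1$. It
satisfies $N_K(1-\chi_K)\lesssim\kappa^2$.

Let $(\rho,\phi)$ be polar coordinates for $\hat x$, and let $\HH_q$ be the space
of harmonic polynomials in $\hat x$ of degree at most $q$. When $p=4m$, define
\[
  \HH_*=\HH_{2m-1}\oplus\spn\{\rho^{2m}\sin(2m\phi-\Theta/2)\}.
\]

\begin{lemma}\label{lem:limit}
Let $\HH=\HH_q$ with $p\ge2q+1$, or let $\HH=\HH_*$ with $p=4m$. There is a
linear map $L:\HH\to V(K)$ such that
\[
  \|LH-H\|_{C^1}\lesssim\kappa\|H\|_{C^1},
\]
where the norms are taken in the variable $\hat x$ on the unit disc. In the
second case $L$ is bijective. If the set of directions is invariant under the
reflections in the two axes, then $L$ can be chosen to commute with them.
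\end{lemma}

\begin{proof}
By the Jacobi--Anger expansion,
\[
  \sum_j\alpha_je^{i\kappa d_j\cdot\hat x}
  =\sum_{l\in\mathbb Z}\gamma_l\,i^{|l|}J_{|l|}(\kappa\rho)e^{il\phi},
  \qquad \gamma_l=\sum_j\alpha_je^{-il\theta_j}.
\]
The $l$th term is a nonzero constant times
$\gamma_l\kappa^{|l|}(\rho^{|l|}e^{il\phi}+O(\kappa^2))$. The numbers $\gamma_l$
with $|l|\le q$ can be prescribed. Making one of them equal to $1$ and the
others zero, and then rescaling, we obtain $L$ on $\HH_q$.

If $p=4m$, this applies with $q=2m-1$. In addition there is an $\alpha\ne0$ for
which $\gamma_l=0$ whenever $|l|\le2m-1$. For this $\alpha$ we have
$\gamma_{2m}\ne0$, since $4m$ consecutive $\gamma_l$ determine $\alpha$. The
trigonometric polynomial
\[
  T(\theta)=\prod_{j=1}^{4m}\sin\frac{\theta-\theta_j}2
  =2^{1-4m}\cos(2m\theta-\Theta/2)+\text{terms of lower degree}
\]
satisfies $\sum_j\alpha_jT(\theta_j)=0$. Hence
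$\gamma_{2m}e^{i\Theta/2}+\gamma_{-2m}e^{-i\Theta/2}=0$, and the leading term of
the expansion is a nonzero multiple of
$\kappa^{2m}\rho^{2m}\sin(2m\phi-\Theta/2)$. This defines $L$ on $\HH_*$. For
small $\kappa$ it is injective, and $\dim\HH_*=4m=\dim V(K)$.

Finally, if the directions are symmetric, then $\Theta\in\pi\mathbb Z$, so $\HH$
is invariant under the reflections. We average $L$ over the group they generate.
\end{proof}

Next consider an edge $e$ of $K$, and put $\hat t=t/h_K$. For each polynomial
$P$ of degree less than $m$ there is a unique $P^M\in M(e)$ with the same Taylor
expansion at $t=0$ through order $m-1$, again by a Vandermonde argument. The map
$P\mapsto P^M$ is bijective. It preserves parity because the $c_l$ are
symmetric. For $P=\hat t^{\,j}$, the coefficients of $P^M$ in the basis of
exponentials are $O(\kappa^{-j})$. Therefore, uniformly on $e$,
\begin{equation}\label{eq:mult}
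  (\hat t^{\,j})^M=\hat t^{\,j}+O(\kappa^{\max(2,\,m-j)}),\qquad 0\le j<m .
\end{equation}

\begin{lemma}\label{lem:flux}
If $1/2<r\le1$, or if $r$ is an integer with $1\le r\le m$, then
$\delta(\varphi)\lesssim h^r\|\varphi\|_{r+1,k}$ for all
$\varphi\in H^{r+1}(\om)$.
\end{lemma}

\begin{proof}
Let $P$ be the restriction to $e$ of the averaged Taylor polynomial of
$n_e\cdot\nabla\varphi$ on $K$, of degree $\lceil r\rceil-1$. Then
$\|\lambda_\varphi-P\|_e\lesssim h_K^{r-1/2}|\varphi|_{H^{r+1}(K)}$, and the
coefficient of $\hat t^{\,j}$ in $P$ is
$O(h_K^{j-1}|\varphi|_{H^{j+1}(K)})$. By \eqref{eq:mult},
\[
  \|\lambda_\varphi-P^M\|_e\lesssim h_K^{r-1/2}\|\varphi\|_{r+1,k,K}.
\]
Add a multiple of $1^M=1+O(\kappa^2)$ to $P^M$ so that the resulting $\mu$ has
the same mean on $e$ as $\lambda_\varphi$. The bound is preserved. In
$\int_e(\lambda_\varphi-\mu)[\bar v]$ we may now subtract from $v$ its means on
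the two adjacent elements. The trace and Poincar\'e inequalities, followed by
summation over $e$, give the result.
\end{proof}

\section{Edge moments of harmonic polynomials}\label{sec:moments}

Let $\mathcal P(\pa K)$ be the space of functions on $\pa K$ that are
polynomials of degree less than $m$ on each edge. We say that
$\mu\in\mathcal P(\pa K)$ \emph{annihilates} a space $\HH$ if
$\int_{\pa K}\mu\bar H=0$ for all $H\in\HH$. The spaces of polynomials that we
use are closed under conjugation, so it suffices to consider real $\mu$. We
write $\zeta=x+iy$.

On a rectangle $K=(-\ell_1,\ell_1)\times(-\ell_2,\ell_2)$, a function has
\emph{class} $(\eps_1,\eps_2)\in\{0,1\}^2$ if the reflections $x\mapsto-x$ and
$y\mapsto-y$ multiply it by $(-1)^{\eps_1}$ and $(-1)^{\eps_2}$. Different
classes are orthogonal on $\pa K$. A function in $\mathcal P(\pa K)$ of a given
class is determined by its restrictions $P_1(x)$ to the top edge and $P_2(y)$ to
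the right edge, and $P_i$ has the parity of $\eps_i$.

\begin{theorem}\label{thm:rect}
Let $K$ be a rectangle as above, and let $\eps\in\{0,1\}$ satisfy
$\eps\equiv m-1\pmod2$. The functions in $\mathcal P(\pa K)$ that annihilate
$\HH_{2m-1}$ form a one-dimensional space. A real generator $\mu_*$ has class
$(\eps,\eps)$ and has exact degree $m-1$ on every edge. Moreover,
\[
  \int_{\pa K}\mu_*\re\zeta^{2m}\ne0\quad\text{for odd }m,\qquad
  \int_{\pa K}\mu_*\im\zeta^{2m}\ne0\quad\text{for even }m,
\]
and in each case the integral against the other part of $\zeta^{2m}$ vanishes.
\end{theorem}

The proof rests on the next lemma. Its final step is the classical argument for
the normality of Angelesco systems, that is, systems of measures on disjoint
intervals \cite{NS91}.

\begin{lemma}\label{lem:angelesco}
Let $\mu$ be a real edgewise polynomial of class $(\eps_1,\eps_2)$. Suppose that
$\deg P_i\le2(r_i-1)+\eps_i$ for integers $r_1,r_2\ge0$, where $r_i=0$ means
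that $P_i=0$. If $\mu$ annihilates the homogeneous harmonic polynomials of this
class of degrees $2j+\eps_1+\eps_2$, $0\le j<r_1+r_2$, then $\mu=0$.
\end{lemma}

\begin{proof}
Put $c_0(z,x)=\cos(\sqrt z\,x)$ and $c_1(z,x)=\sin(\sqrt z\,x)/\sqrt z$. The
function
\[
  H_z(x,y)=c_{\eps_1}(z,x)\,c_{\eps_2}(-z,y)
\]
is entire in $z$ and harmonic in $(x,y)$. The coefficient of $z^j$ is a
homogeneous harmonic polynomial of degree $2j+\eps_1+\eps_2$ in the given class.
By hypothesis, $\int_{\pa K}\mu H_z=O(z^{r_1+r_2})$ as $z\to0$.

We compute this integral by an eigenfunction expansion. Drop the index $i$ for
the moment. Let $e_\nu$ be the orthonormal eigenfunctions on $(0,\ell)$ of
\[
  -e_\nu''=t_\nu^{-1}e_\nu,\qquad e_\nu(\ell)=0,
\]
with $e_\nu'(0)=0$ if $\eps=0$ and $e_\nu(0)=0$ if $\eps=1$. Then $t_\nu>0$,
$\sum_\nu t_\nu<\infty$ and $e_\nu'(\ell)^2=2/(\ell t_\nu)$. For a smooth $f$
with the parity of $\eps$, two integrations by parts give
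\[
  (f,e_\nu)=-t_\nu f(\ell)e_\nu'(\ell)-t_\nu(f'',e_\nu).
\]
We iterate this identity for $f=P$, and solve it for $f=c_\eps(z,\cdot)$. The
results are
\[
  (P,e_\nu)=-t_\nu e_\nu'(\ell)\,G(t_\nu),\qquad
  (c_\eps(z,\cdot),e_\nu)
   =-\frac{t_\nu e_\nu'(\ell)\,c_\eps(z,\ell)}{1-t_\nu z},
\]
where $G(t)=\sum_j(-t)^jP^{(2j)}(\ell)$. The real polynomial $G$ has degree at
most $r-1$, and it vanishes only if $P$ does. By Parseval's identity,
\[
  \int_0^\ell P(x)c_\eps(z,x)\,dx
  =\frac{2c_\eps(z,\ell)}\ell\sum_\nu\frac{t_\nu G(t_\nu)}{1-t_\nu z}.
\]

Applying this to both pairs of edges, we obtain for small $z$
\[
  \frac{\int_{\pa K}\mu H_z}{8H_z(\ell_1,\ell_2)}
  =\frac1{\ell_1}\sum_\nu\frac{t_{1,\nu}G_1(t_{1,\nu})}{1-t_{1,\nu}z}
  +\frac1{\ell_2}\sum_\nu\frac{t_{2,\nu}G_2(t_{2,\nu})}{1+t_{2,\nu}z}.
\]
Since $H_0(\ell_1,\ell_2)\ne0$, the first $r_1+r_2$ Taylor coefficients of the
right-hand side vanish. Equivalently,
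\begin{equation}\label{eq:Q}
  \frac1{\ell_1}\sum_\nu t_{1,\nu}G_1(t_{1,\nu})Q(t_{1,\nu})
  +\frac1{\ell_2}\sum_\nu t_{2,\nu}G_2(t_{2,\nu})Q(-t_{2,\nu})=0
\end{equation}
for every polynomial $Q$ of degree less than $r_1+r_2$.

Suppose that $G_1$ and $G_2$ are not both zero. Let $Q$ have simple zeros at the
points of $(0,\infty)$ where $G_1(t)$ changes sign and at the points of
$(-\infty,0)$ where $G_2(-t)$ changes sign, and no other zeros. Then
$G_1(t)Q(t)$ and $G_2(t)Q(-t)$ each keep one sign for $t>0$. If both are nonzero
and their signs differ, replace $Q(t)$ by $tQ(t)$. In every case
$\deg Q\le r_1+r_2-1$. All nonzero terms in \eqref{eq:Q} now have the same sign,
and there are infinitely many of them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Each class contains exactly one homogeneous harmonic polynomial, up to a factor,
in each degree $2j+\eps_1+\eps_2$, $j\ge0$, and none in other degrees. The
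dimensions of the classes are therefore as follows.
\[
\begin{array}{l|cccc}
  &(0,0)&(1,0)&(0,1)&(1,1)\\ \hline
  \HH_{2m-1}&m&m&m&m-1\\
  \mathcal P(\pa K),\ m\text{ even}&m&m&m&m\\
  \mathcal P(\pa K),\ m\text{ odd}&m+1&m&m&m-1
\end{array}
\]
In the three classes where the dimensions agree, Lemma~\ref{lem:angelesco} shows
that there is no nonzero annihilator. In the class $(\eps,\eps)$ the dimension
of $\mathcal P(\pa K)$ is larger by one, so a nonzero annihilator exists.

If an annihilator in this class has degree less than $m-1$ on one edge, then we
can lower $r_1$ or $r_2$ by one, and the lemma shows that it is zero. This
proves both the exact degree and the uniqueness up to a factor.

The next harmonic polynomial of class $(\eps,\eps)$ is $\re\zeta^{2m}$ if
$\eps=0$ and $\im\zeta^{2m}$ if $\eps=1$. By the lemma, $\mu_*$ cannot
annihilate it too. The other part of $\zeta^{2m}$ belongs to a different class.
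\end{proof}

\begin{example}
For $m=2$ the generator is given by $P_1=\ell_2^2x$ and $P_2=-\ell_1^2y$. It is
orthogonal to $xy$, and
\[
  \int_{\pa K}\mu_*\im\zeta^4
  =-\tfrac{32}{15}\,\ell_1^3\ell_2^3(\ell_1^2+\ell_2^2).
\]
\end{example}

For $m=1$, related unisolvence statements underlie the rotated bilinear element
\cite{RT92} and the quadrilateral element of \cite{BLMV}. On a general polygon
we use a cruder bound, obtained from the classical reduction of complex moments
to the vertices (cf.\ \cite{Davis}).

\begin{lemma}\label{lem:polygon}
Let $K$ be a convex polygon with $n$ edges, straight angles being allowed. If
$\mu\in\mathcal P(\pa K)$ annihilates $\HH_{(n-1)m-1}$, then $\mu=0$.
\end{lemma}

\begin{proof}
Let $\mu$ be real and let $F$ be a polynomial in $\zeta$. Integrating by parts
$m$ times on each edge, we can write $\int_{\pa K}\mu F^{(m)}$ as a linear
combination of the values $F^{(j)}$, $j<m$, at the $n$ vertices. By hypothesis
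this combination vanishes if $\deg F\le nm-1$. By Hermite interpolation, all of
its coefficients vanish. Thus $\mu$ annihilates every harmonic polynomial. These
are dense in $C(\pa K)$, as one sees by solving the Dirichlet problem, dilating
the solution and applying Runge's theorem.
\end{proof}

\section{Error analysis}\label{sec:error}

We first estimate the field on the constrained space $Z_h$, using the duality
argument of Schatz \cite{Schatz}. The multiplier is then recovered from the
inf-sup condition for $b$. This order of steps is the one used for broken
variational forms in \cite[Theorem~3.1]{CDG16}. It matters here because the
first step tolerates a small $\beta_h$.

\begin{assumption}\label{asm:lift}
There is a number $\omega\ge1$ such that, for every $w\in H^1(\oh)$, some
$Rw\in V_h$ satisfies $N(Rw)\lesssim\omega N(w)$ and $b(\mu,w-Rw)=0$ for all
$\mu\in M_h$.
\end{assumption}

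\begin{assumption}\label{asm:low}
For all $\varphi\in H^{1+s}(\om)$,
$\inf_{z\in Z_h}\tn{\varphi-z}\lesssim h^s\|\varphi\|_{1+s,k}$.
\end{assumption}

\begin{lemma}\label{lem:fortin}
Assumption~\ref{asm:lift} implies that $\beta_h\gtrsim1/\omega$ and that
\begin{equation}\label{eq:ZV}
  \inf_{z\in Z_h}\tn{\varphi-z}\lesssim\omega\inf_{v\in V_h}\tn{\varphi-v}
  \qquad\forall\varphi\in H^1(\om).
\end{equation}
If $\omega=1$, it also implies Assumption~\ref{asm:low}.
\end{lemma}

\begin{proof}
Given $w\in H^1(\oh)$, Lemma~\ref{lem:approx}(a) provides a $w_0\in V_h$ with
$N(w-w_0)\lesssim\tn w$. Put $\varPi w=w_0+R(w-w_0)$. Then
$b(\mu,w-\varPi w)=0$ for all $\mu\in M_h$, and
$\tn{\varPi w}\lesssim\omega\tn w$ by \eqref{eq:N}. This gives the bound on
$\beta_h$. For \eqref{eq:ZV}, take $z=v+\varPi(\varphi-v)$. The last claim
follows from \eqref{eq:ZV} and Lemma~\ref{lem:approx}(b).
\end{proof}

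\begin{theorem}\label{thm:error}
Let Assumptions~\ref{asm:reg}--\ref{asm:low} hold. There is a $c_*>0$,
independent of $h$, $k$ and $\omega$, such that if
\begin{equation}\label{eq:res}
  kh+kC_kh^s\le c_*,
\end{equation}
then \eqref{eq:dem} has a unique solution. With
$E=\inf_{z\in Z_h}\tn{u-z}+\delta(u)$, it satisfies
\[
  \tn{u-u_h}\lesssim E,\qquad
  \|u-u_h\|\lesssim C_kh^sE,\qquad
  \|\lambda_u-\lambda_h\|_\Lambda\lesssim\omega E .
\]
\end{theorem}

\begin{proof}
Let $(u_h,\lambda_h)$ be any solution, and put $\varepsilon=u-u_h$. By
\eqref{eq:exact},
\begin{equation}\label{eq:orth}
  a(\varepsilon,v)=b(\lambda_u-\lambda_h,v)\qquad\forall v\in V_h .
\end{equation}
If $w\in H^1(\om)+Z_h$, then $b(\mu,w)=0$ for all $\mu\in M_h$. Hence
\begin{equation}\label{eq:cons}
  |b(\lambda_\varphi,w)|\le\delta(\varphi)\tn w
  \qquad\forall w\in H^1(\om)+Z_h .
\end{equation}

Let $\psi$ be the function of Assumption~\ref{asm:reg} for $f=\varepsilon$.
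Integrate by parts on each element, and use \eqref{eq:orth} and
$b(\lambda_u,\psi)=0$. For every $z\in Z_h$ this gives
\begin{align*}
  \|\varepsilon\|^2
  &=a(\varepsilon,\psi)-\overline{b(\lambda_\psi,\varepsilon)}\\
  &=a(\varepsilon,\psi-z)+b(\lambda_u,z-\psi)
    -\overline{b(\lambda_\psi,\varepsilon)} .
\end{align*}
By \eqref{eq:cons}, Assumption~\ref{asm:low} and Lemma~\ref{lem:flux},
\begin{equation}\label{eq:L2}
  \|\varepsilon\|\lesssim C_kh^s\bigl(\tn\varepsilon+\delta(u)\bigr).
\end{equation}

Next,
$a(\varepsilon,\varepsilon)=a(\varepsilon,u-z)+b(\lambda_u,z-u_h)$ for
$z\in Z_h$. So \eqref{eq:garding} and \eqref{eq:cons} yield
\[
  \tn\varepsilon^2\le2\tn\varepsilon\,\tn{u-z}
  +2\delta(u)\bigl(\tn{u-z}+\tn\varepsilon\bigr)+2k^2\|\varepsilon\|^2 .
\]
Insert \eqref{eq:L2} and choose $c_*$ small. The first two estimates of the
theorem follow.

For $\mu\in M_h$ and $v\in V_h$, equation \eqref{eq:orth} reads
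$b(\lambda_h-\mu,v)=b(\lambda_u-\mu,v)-a(\varepsilon,v)$. Thus
$\beta_h\|\lambda_h-\mu\|_\Lambda\le\|\lambda_u-\mu\|_\Lambda+\tn\varepsilon$,
and Lemma~\ref{lem:fortin} gives the third estimate.

For $g=0$ these estimates force $u_h=0$ and $\lambda_h=0$. Since \eqref{eq:dem}
is a square linear system, it is uniquely solvable.
\end{proof}

\section{Uniformly stable elements}\label{sec:stable}

For $p=4m$ and a quadrilateral with vertices $\hat x_1,\dots,\hat x_4$ (and
$\hat x_5=\hat x_1$), let $D$ be the determinant of the $4m\times4m$ matrix with
entries
\[
  \int_0^1\tau^jH\bigl(\hat x_i+\tau(\hat x_{i+1}-\hat x_i)\bigr)\,d\tau,
  \qquad 1\le i\le4,\quad 0\le j<m,
\]
where $H$ runs through a fixed real basis of $\HH_*$. This is a polynomial in
the vertex coordinates. We write $D(K)$ for its value at the scaled vertices of
$K$.

\begin{theorem}\label{thm:stable}
Let Assumption~\ref{asm:reg} and \eqref{eq:res} hold, and suppose that one of
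the following conditions is met.
\begin{enumerate}
\item[(a)] The elements are rectangles with sides parallel to the axes, $p=4m$,
  and the angles are not critical.
\item[(b)] The elements are rectangles and $p\ge4m+1$.
\item[(c)] The elements are quadrilaterals with $|D(K)|\ge1/\sigma$, and $p=4m$.
\item[(d)] The elements are polygons with at most $n$ edges, and
  $p\ge2(n-1)m-1$.
\end{enumerate}
Then $\beta_h\gtrsim1$, the method is uniquely solvable, and
\[
  \tn{u-u_h}+\|\lambda_u-\lambda_h\|_\Lambda
  \lesssim\inf_{v\in V_h}\tn{u-v}+\delta(u).
\]
If $u\in H^{r+1}(\om)$, where $r=s$ or $r$ is an integer with $1\le r\le m$,
then
\begin{align*}
  \tn{u-u_h}+\|\lambda_u-\lambda_h\|_\Lambda&\lesssim h^r\|u\|_{r+1,k},\\
  \|u-u_h\|&\lesssim C_kh^{r+s}\|u\|_{r+1,k}.
\end{align*}
For every choice of $4m$ directions, the polynomial $D$ is not identically zero.
\end{theorem}

\begin{proof}
Let $\HH=\HH_*$ in cases (a) and (c), $\HH=\HH_{2m}$ in case (b), and
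$\HH=\HH_{(n-1)m-1}$ in case (d). We claim that no nonzero
$\mu\in\mathcal P(\pa K)$ annihilates $\HH$. In case (c) this is the hypothesis,
and in case (d) it is Lemma~\ref{lem:polygon}. In case (b) it follows from
Theorem~\ref{thm:rect}, because $\HH_{2m}$ is invariant under rotations.

In case (a), an annihilator must be a multiple of $\mu_*$. The remaining basis
function of $\HH_*$ is
\[
  \cos(\Theta/2)\im\zeta^{2m}-\sin(\Theta/2)\re\zeta^{2m}.
\]
By Theorem~\ref{thm:rect}, $\mu_*$ is orthogonal to it if and only if
$\cos(\Theta/2)=0$ for even $m$, or $\sin(\Theta/2)=0$ for odd $m$. This is
precisely \eqref{eq:critical}, so the claim holds. A rotation of the axes by an
angle $\alpha$ changes $\Theta$ by $4m\alpha$. Hence $D$ is nonzero on a suitably
rotated square, which proves the last assertion of the theorem.

In each case the scaled elements range over finitely many compact families of
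polygons, on which the claim holds. The matrix of edge moments of a basis of
$\HH$ therefore has full row rank, with a uniformly bounded right inverse. By
Lemma~\ref{lem:limit} and \eqref{eq:mult}, replacing $H$ by $LH$ and $P$ by
$P^M$ changes this matrix by $O(\kappa)$. So for small $kh$ and any
$w\in L^2(\pa K)$ there is a $v\in V(K)$ with
\begin{equation}\label{eq:local}
\begin{gathered}
  \int_e\mu\,\overline{(w-v)}=0
  \quad\text{for all edges $e$ of $K$ and all }\mu\in M(e),\\
  N_K(v)\lesssim h_K^{-1/2}\|w\|_{\pa K}.
\end{gathered}
\end{equation}
By \eqref{eq:N}, Assumption~\ref{asm:lift} holds with $\omega=1$. Now apply
Lemma~\ref{lem:fortin} and Theorem~\ref{thm:error}. The rates follow from
Lemmas~\ref{lem:approx} and~\ref{lem:flux}, since $p\ge2m+1$ in all four cases.
\end{proof}

\begin{remark}
If $\om$ is convex and $\vartheta=1$, then \eqref{eq:res} only asks that $k^2h$
be small, and the orders are $m$ in the energy norm and $m+1$ in $L^2$.
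Condition (d) reads $p\ge4m-1$ for triangles and $p\ge6m-1$ for quadrilaterals.
\end{remark}

\section{Critical directions}\label{sec:critical}

In this section $p=4m$ and the elements are rectangles with sides parallel to
the axes. For equispaced angles $\theta_j=\theta_1+(j-1)\pi/(2m)$ we have
$\Theta\equiv4m\theta_1+\pi$ modulo $2\pi$. Such a set is therefore critical if
and only if it contains the four directions $(\pm1,\pm1)/\sqrt2$. In that case
it is invariant under the reflections in the axes.

\begin{theorem}\label{thm:critical}
Suppose that the angles are critical.
\begin{enumerate}
\item[(a)] If the elements are translates of one rectangle and $h$ is small,
  then $\beta_h\lesssim kh$.
\item[(b)] Suppose that the angles are equispaced, that $h_K\ge h/\sigma$ for
  all $K$, and that Assumption~\ref{asm:reg} and \eqref{eq:res} hold. Then
  $\beta_h\gtrsim h$ and the method is uniquely solvable. Moreover,
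  \[
    \tn{u-u_h}+(C_kh^s)^{-1}\|u-u_h\|+h\|\lambda_u-\lambda_h\|_\Lambda
    \lesssim h^m\|u\|_{m',k}
  \]
  whenever $u\in H^{m'}(\om)$, where $m'=2$ for $m=1$ and $m'=m+2$ for $m\ge2$.
  The right-hand side can always be replaced by $h^s\|u\|_{1+s,k}$.
\end{enumerate}
\end{theorem}

Thus, for fixed $k$, the inf-sup constant of a critical equispaced element has
exact order $h$ on uniform meshes. We prove the two parts separately. On each
element, $\mu_*$ denotes the function of Theorem~\ref{thm:rect}, normalized to
have maximum modulus one.

\begin{proof}[Proof of Theorem~\ref{thm:critical}(a)]
Let $\mu_K=\mu_*^M$, formed edge by edge. It has class $(\eps,\eps)$, and
$\mu_K=\mu_*+O(\kappa^2)$ by \eqref{eq:mult}. Since the angles are critical,
$\mu_*$ annihilates $\HH_*$. Lemma~\ref{lem:limit} then gives
$|\int_{\pa K}\mu_K\bar v|\lesssim h\kappa N_K(v)$ for all $v\in V(K)$. For
$v=\chi_K$ we have the better bound $O(h\kappa^2)$, because $\mu_*$ annihilates
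constants. Let $v_K$ be the mean of $v$ on $K$, and write
$v=v_K\chi_K+(v-v_K\chi_K)$. We obtain
\begin{equation}\label{eq:almost}
  \Bigl|\int_{\pa K}\mu_K\bar v\Bigr|
  \lesssim h\kappa\bigl(\|\nabla v\|_K+k\|v\|_K\bigr)\qquad\forall v\in V(K).
\end{equation}

Put $\tau_K=1$ for all $K$ if $\eps=1$. If $\eps=0$, let $\tau_K=\pm1$ form a
checkerboard pattern. In both cases $\tau_K\mu_K=-\tau_{K'}\mu_{K'}$ on an edge
shared by $K$ and $K'$. Fix $\eta\in C_c^\infty(\om)$ with $\eta=1$ on some disc,
and let $x_e$ be the midpoint of $e$. There is then a $\mu\in M_h$ such that
\[
  b(\mu,v)=\sum_K\tau_K\sum_{e\subset\pa K}\eta(x_e)\int_e\mu_K\bar v
  \qquad\forall v\in H^1(\oh).
\]

Let $v\in V_h$, and split $\eta(x_e)=\eta(x_K)+(\eta(x_e)-\eta(x_K))$. The first
part is estimated by \eqref{eq:almost}. In the second part, $v-v_K$ contributes
$O(h^2\|\nabla v\|_K)$. The constant $v_K$ contributes nothing if $\eps=1$. If
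$\eps=0$, then $\mu_K$ has equal integrals over opposite edges, so only second
differences of $\eta$ occur, and the contribution is
$O(h^3|v_K|)=O(h^2\|v\|_K)$. Summing over $O(h^{-2})$ elements, and recalling
that $k\ge1$, we find
\[
  |b(\mu,v)|\lesssim kh\,\tn v\qquad\forall v\in V_h .
\]

It remains to see that $\|\mu\|_\Lambda\gtrsim1$. On each element contained in
the disc, let $w$ be a polynomial with $N_K(w)\lesssim1$ that vanishes on three
edges and equals $\tau_K(1-y^2/\ell_2^2)\mu_*$ on the right edge, with $y$
measured from $x_K$. Put $w=0$ on the other elements. Then
$|b(\mu,w)|\gtrsim h^{-1}$, while $\tn w\lesssim h^{-1}$.
\end{proof}

\begin{lemma}\label{lem:sweep}
For critical equispaced angles and $h_K\ge h/\sigma$,
Assumption~\ref{asm:lift} holds with $\omega=1/h$.
\end{lemma}

\begin{proof}
Choose the map $L$ of Lemma~\ref{lem:limit} so that it preserves classes.
Consider the $4m\times(4m-1)$ matrix of moments of a basis of $L\HH_{2m-1}$
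against a basis of $\prod_{e\subset\pa K}M(e)$. By Theorem~\ref{thm:rect},
compactness in the aspect ratio, and perturbation, its smallest singular value
is bounded below after scaling. The multipliers that annihilate $L\HH_{2m-1}$
thus form a line, spanned by some $\mu_K=\mu_*+O(\kappa)$. The matrix is block
diagonal with respect to the classes, so $\mu_K$ has class $(\eps,\eps)$.
Consequently \eqref{eq:local} can be solved for every $w\in L^2(\pa K)$ with
\begin{equation}\label{eq:compat}
  \int_{\pa K}w\,\bar\mu_K=0 .
\end{equation}

We enforce \eqref{eq:compat} without changing any jump. Divide the mesh into
maximal horizontal rows $K_1,\dots,K_J$, where $J\lesssim1/h$. Let $e_{j-1}$ and
$e_j$ be the left and right edges of $K_j$. The edges $e_0$ and $e_J$ lie on
$\pa\om$. Let $\Phi(y)$ be the Legendre polynomial of degree $m-1$ for the height
of the row, with maximum modulus one, and put $I_j=\int_{e_j}\Phi\,\bar\mu_{K_j}$.
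Since $\mu_*$ has exact degree $m-1$ on $e_j$, we have $|I_j|\gtrsim h$. By
symmetry, $\int_{e_{j-1}}\Phi\,\bar\mu_{K_j}=(-1)^\eps I_j$.

Given $w\in H^1(\oh)$, put $\xi_0=0$ and define $\xi_1,\dots,\xi_J$ recursively
by
\[
  I_j\bigl(\xi_j+(-1)^\eps\xi_{j-1}\bigr)=-\int_{\pa K_j}w\,\bar\mu_{K_j}.
\]
The right-hand side is $O(hN_{K_j}(w))$. Therefore
\[
  |\xi_j|\lesssim\sum_{i\le j}N_{K_i}(w),\qquad
  \sum_j|\xi_j|^2\lesssim h^{-2}\sum_jN_{K_j}(w)^2 .
\]
Add $\xi_j\Phi$ to the traces of $w$ on $e_j$, from both sides if $e_j$ is
interior. The jumps are unchanged, and the new traces satisfy \eqref{eq:compat}
on every element. Solving \eqref{eq:local} for them gives $Rw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(b)]
We verify Assumption~\ref{asm:low} directly. The four diagonal waves span
\[
  S(K)=\spn\{e^{\pm ikx/\sqrt2}\}\otimes\spn\{e^{\pm iky/\sqrt2}\}\subset V(K).
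\]
For small $\kappa$ this space is an $O(\kappa^2)$ perturbation of the bilinear
functions. A function $v\in S(K)$ is determined by its vertex values, and
$N_K(v)$ is bounded by a constant times their maximum modulus. Its trace on an
edge depends only on the values at the two endpoints. Hence the nodal
interpolant of $\varphi\in H^{1+s}(\om)$ from these spaces is continuous, and so
it lies in $Z_h$. Lemma~\ref{lem:approx}(b), applied to $S(K)$, shows that the
interpolation error is $O(h^s\|\varphi\|_{1+s,k})$ in $\tn\cdot$. This is true
for every $s\in(1/2,1]$.

By Lemma~\ref{lem:sweep}, Lemma~\ref{lem:fortin} and Theorem~\ref{thm:error}
apply with $\omega=1/h$. It only remains to estimate $E$. The interpolant and
Lemma~\ref{lem:flux} give $E\lesssim h^s\|u\|_{1+s,k}$, and also
$E\lesssim h\|u\|_{2,k}$, which settles the case $m=1$.

If $m\ge2$, then $m+1\le2m-1$, so Lemma~\ref{lem:approx}(c) applies with
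$r=m+1$. By \eqref{eq:ZV},
\[
  \inf_{z\in Z_h}\tn{u-z}\lesssim h^{-1}h^{m+1}\|u\|_{m+2,k}.
\]
Lemma~\ref{lem:flux} gives $\delta(u)\lesssim h^m\|u\|_{m+1,k}$, and the proof is
complete.
\end{proof}

\begin{example}
The eight waves with angles $j\pi/4$, used with two multipliers per edge, are
critical. So are the sixteen waves with angles $j\pi/8$, used with four
multipliers per edge. For smooth solutions on quasi-uniform rectangular meshes
they converge in the energy norm with orders $2$ and $4$, although $\beta_h$ is
of order $h$ on uniform meshes. Rotating the first set by $\pi/8$, or the second
by $\pi/16$, gives a uniformly stable element of the same size and order.
\end{example}

\section{Conclusion}

We have proved convergence of the discontinuous enrichment method for every
order $m$. On rectangular meshes with $4m$ waves, the question of uniform
stability is answered by the single condition \eqref{eq:critical}, whatever the
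aspect ratio of the elements. The standard elements of even order fail this
test. They still converge at the optimal rate, because the plane waves
approximate solutions more accurately than the multipliers require, and the
surplus pays for the factor $1/h$ lost in the inf-sup constant.

Several questions remain. Our constants depend on $m$, and we do not claim that
the resolution condition \eqref{eq:res} is sharp for $m\ge2$. With $p=4m$, we
have not decided convergence on general quadrilaterals near the zero set of $D$,
or for critical angles that are not equispaced. Theorem~\ref{thm:critical}(b)
asks for one more derivative of $u$ than Theorem~\ref{thm:stable}, and we do not
know whether this is necessary. Finally, Lemma~\ref{lem:angelesco} is a planar
argument, and hexahedral elements are not covered.

\begin{thebibliography}{99}

\bibitem{ADF09} M.~Amara, R.~Djellouli and C.~Farhat, Convergence analysis of a
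discontinuous Galerkin method with plane waves and Lagrange multipliers for the
solution of Helmholtz problems, \emph{SIAM J. Numer. Anal.} 47 (2009),
1038--1066.

\bibitem{BLMV} A.~Borio, C.~Lovadina, F.~Marcon and M.~Visinoni, A lowest order
stabilization-free mixed virtual element method, arXiv:2310.09260.

\bibitem{CDG16} C.~Carstensen, L.~Demkowicz and J.~Gopalakrishnan, Breaking
spaces and forms for the DPG method and applications including Maxwell
equations, \emph{Comput. Math. Appl.} 72 (2016), 494--522.

\bibitem{CD98} O.~Cessenat and B.~Despr\'es, Application of an ultra weak
variational formulation of elliptic PDEs to the two-dimensional Helmholtz
problem, \emph{SIAM J. Numer. Anal.} 35 (1998), 255--299.

\bibitem{Davis} P.~J.~Davis, Triangle formulas in the complex plane,
\emph{Math. Comp.} 18 (1964), 569--577.

\bibitem{FHF01} C.~Farhat, I.~Harari and L.~P.~Franca, The discontinuous
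enrichment method, \emph{Comput. Methods Appl. Mech. Engrg.} 190 (2001),
6455--6479.

\bibitem{FHH03} C.~Farhat, I.~Harari and U.~Hetmaniuk, A discontinuous Galerkin
method with Lagrange multipliers for the solution of Helmholtz problems in the
mid-frequency regime, \emph{Comput. Methods Appl. Mech. Engrg.} 192 (2003),
1389--1419.

\bibitem{FTW04} C.~Farhat, R.~Tezaur and P.~Weidemann-Goiran, Higher-order
extensions of a discontinuous Galerkin method for mid-frequency Helmholtz
problems, \emph{Internat. J. Numer. Methods Engrg.} 61 (2004), 1938--1956.

\bibitem{GHP09} C.~J.~Gittelson, R.~Hiptmair and I.~Perugia, Plane wave
discontinuous Galerkin methods: analysis of the $h$-version, \emph{ESAIM Math.
Model. Numer. Anal.} 43 (2009), 297--331.

\bibitem{GACD12} M.~Grigoroscuta-Strugaru, M.~Amara, H.~Calandra and
R.~Djellouli, A modified discontinuous Galerkin method for solving efficiently
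Helmholtz problems, \emph{Commun. Comput. Phys.} 11 (2012), 335--350.

\bibitem{Grisvard} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains},
Pitman, 1985.

\bibitem{GH08} E.~Grosu and I.~Harari, Studies of the discontinuous enrichment
method for two-dimensional acoustics, \emph{Finite Elem. Anal. Des.} 44 (2008),
272--287.

\bibitem{HMP16} R.~Hiptmair, A.~Moiola and I.~Perugia, A survey of Trefftz
methods for the Helmholtz equation, arXiv:1506.04521.

\bibitem{MPP19} L.~Mascotto, I.~Perugia and A.~Pichler, A nonconforming Trefftz
virtual element method for the Helmholtz problem, arXiv:1805.05634.

\bibitem{Melenk} J.~M.~Melenk, \emph{On Generalized Finite Element Methods},
Ph.D. thesis, University of Maryland, 1995.

\bibitem{MHP11} A.~Moiola, R.~Hiptmair and I.~Perugia, Plane wave approximation
of homogeneous Helmholtz solutions, \emph{Z. Angew. Math. Phys.} 62 (2011),
809--837.

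\bibitem{NS91} E.~M.~Nikishin and V.~N.~Sorokin, \emph{Rational Approximations
and Orthogonality}, American Mathematical Society, 1991.

\bibitem{RT92} R.~Rannacher and S.~Turek, Simple nonconforming quadrilateral
Stokes element, \emph{Numer. Methods Partial Differential Equations} 8 (1992),
97--111.

\bibitem{RT77} P.-A.~Raviart and J.~M.~Thomas, Primal hybrid finite element
methods for 2nd order elliptic equations, \emph{Math. Comp.} 31 (1977),
391--413.

\bibitem{Schatz} A.~H.~Schatz, An observation concerning Ritz--Galerkin methods
with indefinite bilinear forms, \emph{Math. Comp.} 28 (1974), 959--962.

\end{thebibliography}

\end{document}
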